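# A direct proof of Leptin's theorem for rigid C\*-tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arano, de Laat and Wahl showed that a rigid C\*-tensor category is amenable if and only if its Fourier algebra has a bounded approximate unit. We prove this from the definitions. One direction follows from the positivity of a finite-rank map on the fusion von Neumann algebra. The other is a short spectral estimate, valid for any bound on the approximate unit. The same method shows that the Fourier and Fourier–Stieltjes algebras are Banach algebras, without tube algebras or half braidings.

## 1. Introduction

Let $\mathcal C$ be a rigid C\*-tensor category with simple unit $\mathbf 1$, and let $I$ be its set of irreducible objects up to isomorphism. The fusion algebra $R=\mathbb C[\mathcal C]$ has basis $I$, product given by the fusion rules, and involution $\pi^*=\bar\pi$. The dimension function extends to a $*$-homomorphism $d:R\to\mathbb C$.

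We regard $R$ as a dense subspace of $\ell^2(I)$. Left multiplication also makes it a $*$-algebra of bounded operators on $\ell^2(I)$. We write $\|x\|$ for the operator norm and put $M=R''$.

A function $f:I\to\mathbb C$ defines a linear functional on $R$ by $\omega_f(\pi)=d(\pi)f(\pi)$. The *Fourier algebra* $A(\mathcal C)$ consists of the $f$ for which $\omega_f$ extends to a normal functional on $M$, with norm $\|f\|_A=\|\omega_f\|$. Functions are multiplied pointwise.

The category is *amenable* if some net of finitely supported cp-multipliers converges pointwise to $1$ [PV, Definition 5.1]. We recall the definition of a cp-multiplier in Section 3.

**Theorem 1.** *The following are equivalent.*

- (a) *$\mathcal C$ is amenable.*
- (b) *$A(\mathcal C)$ has an approximate unit consisting of finitely supported cp-multipliers of norm one.*
- (c) *$A(\mathcal C)$ has a bounded approximate unit: a net $(e_i)$ with $\sup_i\|e_i\|_A<\infty$ and $\|e_if-f\|_A\to0$ for all $f\in A(\mathcal C)$.*
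- (d) *$|d(x)|\le\|x\|$ for all $x\in R$.*

### Previous proofs

The equivalence (a)⇔(c) is the theorem of Arano, de Laat and Wahl [ALW, Theorem 6.1], modelled on Leptin's theorem for groups [L]. Their proof has three main inputs.

1. It uses the equivalence (a)⇔(d) of Popa and Vaes [PV, Proposition 5.3], whose proof refers to Hiai and Izumi [HI, Theorem 4.1].
2. It extends $d$ to a state on $M$, approximates this state by normal states, and uses the standard form of $M$ to represent normal functionals by vectors.
3. It needs a uniform bound for multiplication operators on $A(\mathcal C)$. In [ALW] such a bound is available from Corollary 5.2, which rests on the tube algebra theorem [AV, Proposition 5.1], or from Theorem 3.5, which rests on the theory of unitary half braidings on ind-objects [NY].

In the arXiv version of [ALW], (c)⇒(a) is written out only for positive approximate units of norm at most one.

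Alaghmandan [A, Theorem 3.3] proved a Leptin theorem, with arbitrary bound, for discrete hypergroups whose Fourier space is *assumed* to be a Banach algebra. His proof also uses the tools in item 2. To apply it to $\mathcal C$ one must still establish the Banach algebra property and compare the two notions of amenability.

### What is new

The statements in this paper are known; the contribution is a proof that uses none of the three inputs above. The net in the definition of amenability is itself an approximate unit. The required uniform bound follows, in Step 2 below, from the fact that a composition of completely positive maps is completely positive. For the converse we apply the classical Kesten–Hulanicki spectral argument directly in $R$. The equivalence (a)⇔(d) comes out as a by-product.

Section 2 proves Theorem 1 from three elementary properties of cp-multipliers. These are due to Popa and Vaes and also underlie the earlier proof. We prove them in Section 3, so that no work is left in a citation. Section 4, which is not needed for Theorem 1, gives a new short proof of the Banach algebra results of [ALW].

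The analytic tools for Theorem 1 are von Neumann's density theorem and the Russo–Dye theorem in the following textbook form [P, Corollary 2.9]:

> **(RD)** A positive linear map $T$ between unital C\*-algebras has norm $\|T(1)\|$.

## 2. Proof of Theorem 1

Let $\delta_\pi$ be the indicator function of $\pi\in I$, and put $\delta=\delta_{\mathbf 1}$. For $\varphi:I\to\mathbb C$ and $x,y\in R$, define

$$\varphi_{x,y}(\pi)=d(\pi)^{-1}\,\omega_\varphi(y^*\pi x).$$

We abbreviate "is a cp-multiplier" to "is cp".

**Lemma 2** (Popa–Vaes).

- (i) *A product of two cp-multipliers is cp.*
- (ii) *$\delta$ is cp.*
- (iii) *If $\varphi$ is cp and $x\in R$, then $\varphi_{x,x}$ is cp and $\omega_\varphi(x^*x)\ge0$.*

Every finitely supported function $f$ lies in $A(\mathcal C)$, its normal extension being

$$\omega_f(z)=\sum_{\pi}d(\pi)f(\pi)\,\langle z\mathbf 1,\pi\rangle\qquad(z\in M).\tag{1}$$

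These functions are dense in $A(\mathcal C)$. Indeed, the matrix entries $z\mapsto\langle za,b\rangle$, with $a,b\in I$, span a dense subspace of $M_*$. By Frobenius reciprocity, $\langle\pi a,b\rangle=\langle\pi,b\bar a\rangle$ vanishes for all but finitely many $\pi$.

For $\xi\in R$ put

$$p_\xi(\pi)=d(\pi)^{-1}\langle\pi\xi,\xi\rangle .$$

This function is finitely supported. It equals $\delta_{\xi,\xi}$, so it is cp by Lemma 2(ii) and (iii).

### (a)⇒(b)

**Step 1.** *If $u$ is a finitely supported cp-multiplier, then $\omega_u$ is positive on $M$. In particular, $\|u\|_A=u(\mathbf 1)$.*

By (1), $\omega_u(z)=\langle z\mathbf 1,\eta\rangle$ for some $\eta\in R$. Hence $\omega_u(z^*z)=\langle z\mathbf 1,z\eta\rangle$ is strongly continuous in $z$. It is nonnegative on $R$ by Lemma 2(iii), and $R$ is strongly dense in $M$.

**Step 2.** *For such $u$ and every $f\in A(\mathcal C)$, we have $\|uf\|_A\le u(\mathbf 1)\|f\|_A$.*

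Define the finite-rank map

$$T:M\to M,\qquad T(z)=\sum_\pi u(\pi)\,\langle z\mathbf 1,\pi\rangle\,\pi .$$

By (1), $\omega_f\circ T=\omega_{uf}$ for every $f\in A(\mathcal C)$. Take $f=p_\xi$ with $\xi\in R$. The product $up_\xi$ is finitely supported and cp, so Step 1 gives

$$\langle T(z)\xi,\xi\rangle=\omega_{up_\xi}(z)\ge0\qquad(z\in M,\ z\ge0).$$

Thus $T$ is positive, and (RD) gives $\|T\|=\|T(1)\|=u(\mathbf 1)$. The claim follows from $\omega_{uf}=\omega_f\circ T$.

**Step 3.** Let $(u_i)$ be finitely supported cp-multipliers converging pointwise to $1$. After passing to a tail and rescaling, we have $\|u_i\|_A=u_i(\mathbf 1)=1$. For $f\in A(\mathcal C)$ and finitely supported $g$, Step 2 gives

$$\|u_if-f\|_A\le2\|f-g\|_A+\sum_\pi|u_i(\pi)-1|\,|g(\pi)|\,\|\delta_\pi\|_A .$$

The sum is finite and tends to $0$, and $\|f-g\|_A$ can be made arbitrarily small. This proves (b).

The implication (b)⇒(c) is trivial.

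### (c)⇒(d)

Let $K=\sup_i\|e_i\|_A$. Since $e_i\delta_\pi-\delta_\pi=(e_i(\pi)-1)\delta_\pi$, the net $(e_i)$ converges pointwise to $1$. Therefore

$$|d(x)|=\lim_i|\omega_{e_i}(x)|\le K\|x\|\qquad(x\in R).$$

Applying this to $x^n$ gives $|d(x)|\le K^{1/n}\|x\|$. Let $n\to\infty$.

### (d)⇒(a)

Fix a finite set $F\subset I$ and $\varepsilon>0$. Put

$$h=\sum_{\pi\in F}(\pi-d(\pi))^*(\pi-d(\pi))\in R,\qquad c=\|h\|,\qquad m=\inf_{\|\xi\|_2=1}\langle h\xi,\xi\rangle\ge0 .$$

Since $d(h)=0$, condition (d) gives

$$c=d(c-h)\le\|c-h\|=c-m .$$

So $m=0$. By density there is a unit vector $\xi\in R$ with $\langle h\xi,\xi\rangle<\varepsilon^2$. For $\pi\in F$, using $d(\pi)\geq1$, we get

$$|p_\xi(\pi)-1|\le\|(\pi-d(\pi))\xi\|_2<\varepsilon .$$

These finitely supported cp-multipliers $p_\xi$, indexed by $(F,\varepsilon)$, converge pointwise to $1$. ∎

In every product of functions above, one factor is finitely supported. So we have not even assumed that $A(\mathcal C)$ is closed under multiplication.

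## 3. Proof of Lemma 2

The ideas of this section, in particular formula (5), come from [PV, Sections 3 and 4].

### Conventions

We take $\mathcal C$ strict and write $\alpha\beta$ for $\alpha\otimes\beta$. Let $r_\alpha:\mathbf 1\to\alpha\bar\alpha$ and $r'_\alpha:\mathbf 1\to\bar\alpha\alpha$ be a standard solution of the conjugate equations. We use the following basic facts [NT, Section 2.2].

- One may take $r_{\bar\alpha}=r'_\alpha$ and $r_{\alpha\beta}=(1\otimes r_\beta\otimes1)r_\alpha$.
- If $\gamma\cong\bigoplus_j\pi_j$ with $\pi_j\in I$, then $r_\gamma=\sum_j(s_j\otimes t_j)r_{\pi_j}$. Here $(s_j)$ and $(t_j)$ are families of isometries with orthogonal ranges.
- The formula $\operatorname{Tr}(X)=r_\alpha^*(X\otimes1)r_\alpha=r_\alpha'^{\,*}(1\otimes X)r'_\alpha$ defines a faithful positive trace on $\operatorname{End}(\alpha)$, with $\operatorname{Tr}(1)=d(\alpha)$.

We write $X:\alpha|\beta\to\mu|\nu$ for a morphism $\alpha\beta\to\mu\nu$ with a marked cut in its source and target. A *multiplier* is a family of linear maps $\theta$, one on each such morphism space, satisfying

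$$\theta\big((S\otimes T)X(S'\otimes T')\big)=(S\otimes T)\theta(X)(S'\otimes T'),\qquad\theta(1\otimes X\otimes1)=1\otimes\theta(X)\otimes1.\tag{2}$$

Here $S,S'$ act to the left of the cut, and $T,T'$ act to the right.

The definition is usually stated for the algebras $\operatorname{End}(\alpha|\beta)$ only. This is equivalent, since the morphisms $\alpha|\beta\to\mu|\nu$ form a corner of $\operatorname{End}(\alpha\oplus\mu\,|\,\beta\oplus\nu)$.

Multipliers correspond bijectively to functions $\varphi:I\to\mathbb C$ through

$$\theta^\varphi(r_\pi)=\varphi(\pi)r_\pi,\qquad r_\pi:\mathbf 1|\mathbf 1\to\pi|\bar\pi$$

[PV, Proposition 3.6]. This is the identification used to define amenability. The function $\varphi$ is a *cp-multiplier* if $\theta^\varphi$ is completely positive on every $\operatorname{End}(\alpha|\beta)$.

For $X:\alpha|\beta\to\mu|\nu$, the conjugate equations give

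$$X=(S\otimes T)(1_\alpha\otimes r_{\bar\alpha\mu}\otimes1_\beta),\qquad S=r_\alpha^*\otimes1_\mu,\quad T=(r_\mu'^{\,*}\otimes1_\nu)(1_{\bar\mu}\otimes X).\tag{3}$$

Decomposing $\bar\alpha\mu$ into irreducibles shows that $X$ is a finite sum of *$\pi$-terms*, that is, morphisms of the form $(S\otimes T)(1\otimes r_\pi\otimes1)$ with $\pi\in I$. By (2), $\theta^\varphi$ multiplies each $\pi$-term by $\varphi(\pi)$.

### Proof of (i)

We have $\theta^{\varphi\psi}=\theta^\varphi\circ\theta^\psi$.

### Proof of (ii)

On $\operatorname{End}(\alpha|\beta)$, the map $\theta^\delta$ fixes the $\mathbf 1$-terms and kills all other terms. It is therefore a bimodular projection onto $\operatorname{End}(\alpha)\otimes\operatorname{End}(\beta)$.

Compute the trace of a $\pi$-term by closing $\alpha$ on the left and $\beta$ on the right. The result is $(S_0\otimes T_0)r_\pi$ for some $S_0:\pi\to\mathbf 1$ and $T_0:\bar\pi\to\mathbf 1$, so it vanishes for $\pi\ne\mathbf 1$. Hence $\theta^\delta$ is the trace-preserving conditional expectation, which is completely positive.

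### Proof of (iii)

We first show that, for every function $\varphi$, every object $\mu$ and every $b\in I$,

$$r_\mu^*\,\theta^\varphi(r_\mu r_b^*)\,r_b=\omega_\varphi(\bar b\mu),\qquad\text{where } r_\mu r_b^*:b|\bar b\to\mu|\bar\mu.\tag{4}$$

Put $\gamma=\bar b\mu$. For $X=r_\mu r_b^*$, formula (3) has $S=r_b^*\otimes1_\mu$ and $T=1_{\bar\mu}\otimes r_b^*$. By (2), the left side of (4) equals

$$(r_b^*\otimes r_b^*)(1_b\otimes Q\otimes1_{\bar b})\,r_b,\qquad Q=(1_{\bar b}\otimes r_\mu^*\otimes1_b)\,\theta^\varphi(r_\gamma):\mathbf 1\to\bar bb .$$

Since $b$ is irreducible, $Q=\kappa r'_b$ for a scalar $\kappa$. The expression is then

$$\kappa\,d(b)=r_b'^{\,*}Q=r_\gamma^*\,\theta^\varphi(r_\gamma)=\omega_\varphi(\gamma),$$

where the last equality follows by decomposing $r_\gamma$ into irreducibles. This proves (4).

For $a\in I$, let $U_a=1\otimes r_a\otimes1:\alpha|\beta\to\alpha a|\bar a\beta$, with the same symbol for all $\alpha,\beta$. For $a,b\in I$ put

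$$\theta'(X)=U_a^*\,\theta^\varphi(U_aXU_b^*)\,U_b .$$

This family satisfies (2), because $U_a(S\otimes T)=(S\otimes1_{a\bar a}\otimes T)U_a$ and adding identity morphisms at either end does not affect the formula. By (4) with $\mu=\pi a$,

$$r_\pi^*\,\theta'(r_\pi)=r_{\pi a}^*\,\theta^\varphi(r_{\pi a}r_b^*)\,r_b=\omega_\varphi(\bar b\pi a).$$

So $\theta'$ is the multiplier of the function $\varphi_{a,b}$.

Now fix a finite set $F\subset I$, and let $Y=\bigoplus_{a\in F}a$ and $\bar Y=\bigoplus_{a\in F}\bar a$. Regard the $U_a$, $a\in F$, as morphisms $\alpha|\beta\to\alpha Y|\bar Y\beta$ with orthogonal ranges. For $x=\sum_{a\in F}x_aa$ put

$$V_x=\sum_{a\in F}x_aU_a,\qquad W=\sum_{a\in F}U_a .$$

By (2), $\theta^\varphi(U_aXU_b^*)$ lies in the block $\alpha b\bar b\beta\to\alpha a\bar a\beta$. Expanding the sums therefore gives

$$\theta^{\varphi_{x,y}}(X)=W^*\,\theta^\varphi(V_xXV_y^*)\,W\qquad(x,y\in\operatorname{span}F).\tag{5}$$

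If $\varphi$ is cp and $x=y$, the right side is completely positive in $X$, so $\varphi_{x,x}$ is cp. Positivity on $\operatorname{End}(\mathbf 1|\mathbf 1)=\mathbb C$ gives $\omega_\varphi(x^*x)=\varphi_{x,x}(\mathbf 1)\ge0$. ∎

This completes the proof of Theorem 1.

## 4. The Banach algebra inequality

Let $C_u(\mathcal C)$ be the universal C\*-algebra of [PV, Section 4]. It is the completion of $R$ whose positive functionals are exactly the $\omega_\varphi$ with $\varphi$ cp. The *Fourier–Stieltjes algebra* $B(\mathcal C)$ consists of the $f$ with $\omega_f\in C_u(\mathcal C)^*$, and carries the dual norm $\|f\|_B$.

The following is proved in [ALW, Theorem 3.5, Remark 4.3 and Corollary 5.2] using half braidings and the tube algebra. We obtain it by applying (5) twice.

**Theorem 3.** *For $f,g\in B(\mathcal C)$ we have $fg\in B(\mathcal C)$ and $\|fg\|_B\le\|f\|_B\|g\|_B$. Moreover, $A(\mathcal C)$ is isometrically a closed ideal of $B(\mathcal C)$.*

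*Proof.* By the polar decomposition of functionals, we can write

$$\omega_f=\langle\Theta(\cdot)\xi,\eta\rangle,\qquad\omega_g=\langle\Theta'(\cdot)\xi',\eta'\rangle,$$

with $\|\xi\|\|\eta\|=\|f\|_B$ and $\|\xi'\|\|\eta'\|=\|g\|_B$. Here $(\Theta,\Omega)$ and $(\Theta',\Omega')$ are the GNS representations of $\omega_\varphi$ and $\omega_\psi$ for some cp-multipliers $\varphi,\psi$. Define a linear map $\Delta$ on $R$ by

$$\Delta(\pi)=d(\pi)^{-1}\,\Theta(\pi)\otimes\Theta'(\pi).$$

Then $\omega_{fg}=\langle\Delta(\cdot)(\xi\otimes\xi'),\eta\otimes\eta'\rangle$. So it suffices to show that $\Delta$ is contractive for the norm of $C_u(\mathcal C)$.

The finite sums $t=\sum_j\Theta(x_j)\Omega\otimes\Theta'(y_j)\Omega'$, with $x_j,y_j\in R$, form a dense subspace. For such $t$,

$$\langle\Delta(\cdot)t,t\rangle=\omega_\chi,\qquad\chi=\sum_{j,k}\varphi_{x_j,x_k}\,\psi_{y_j,y_k}.$$

Choose $F$ containing the supports of all $x_j$ and $y_j$. By (5),

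$$\theta^\chi(X)=W^*\,\theta^\psi\Big(\sum_{j,k}V_{y_j}W^*\,\theta^\varphi(V_{x_j}XV_{x_k}^*)\,WV_{y_k}^*\Big)\,W .$$

This is a composition of completely positive maps: form the matrix $[V_{x_j}XV_{x_k}^*]_{j,k}$, apply $\theta^\varphi$ entrywise, compress by the row $(V_{y_j}W^*)_j$, apply $\theta^\psi$, and compress by $W$.

Hence $\omega_\chi$ is positive on $C_u(\mathcal C)$, with norm $\omega_\chi(1)=\|t\|^2$. By polarization, $\Delta$ is bounded. Its extension to $C_u(\mathcal C)$ is positive and unital, so it is contractive by (RD).

Finally, the regular representation is the GNS representation of $\omega_\delta$. It therefore extends to a $*$-homomorphism $C_u(\mathcal C)\to M$ with weakly dense range. By Kaplansky's density theorem, $A(\mathcal C)\subset B(\mathcal C)$ isometrically. Since $A(\mathcal C)$ is the closure of the ideal of finitely supported functions, it is a closed ideal. ∎

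When $I$ is finite, the comultiplication $\pi\mapsto d(\pi)^{-1}\pi\otimes\pi$ underlying $\Delta$ was shown to be completely positive by Huang, Liu, Palcoux and Wu [HLPW], using the planar algebra of the quantum double.
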